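\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\vep}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\Ptop}{P_{\mathrm{top}}}
\newcommand{\oX}{\overline X}
\newcommand{\uX}{\underline X}
\newcommand{\oY}{\overline Y}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{The exact pressure of deviation sets for weak Gibbs measures}
\author{Claude}
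\date{Autonomous unpublished manuscript}

\begin{abstract}
Bomfim and Varandas proved that, in the presence of a Gibbs measure, the set $\oX_c$ of points whose Birkhoff averages have upper deviation at least $c$ has topological pressure at most $P-L(c)$, where $P$ is the pressure of the system and $L$ is the large deviations rate. We compute this pressure for every continuous map whose unique equilibrium state is a weak Gibbs measure, assuming neither specification nor expansiveness. The answer is given by a sequential large deviations rate, and it implies $P-L(2c)\le P_{\oX_c}\le P-L(c)$. We show that the factor $2$ is optimal, so the upper bound is not an equality in general. It is asymptotically exact for small deviations of Bowen observables under a Gibbs equilibrium state. We also treat irregular sets, two questions of Bomfim and Varandas, and a problem of Hong and Kim.
\end{abstract}

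\maketitle

\section{Introduction}

Let $f:M\to M$ be a continuous map of a compact metric space, let $\phi$ be a continuous potential with finite topological pressure $P=\Ptop(f,\phi)$, and let $\mu$ be an ergodic equilibrium state. For a continuous observable $\psi$ write $S_n\psi=\sum_{j=0}^{n-1}\psi\circ f^j$ and $\bar\psi=\int\psi\,d\mu$. By Birkhoff's theorem the deviation sets
$$
\oX_c=\Big\{\limsup_{n\to\infty}\Big|\frac1nS_n\psi-\bar\psi\Big|\ge c\Big\},\qquad
\uX_c=\Big\{\liminf_{n\to\infty}\Big|\frac1nS_n\psi-\bar\psi\Big|\ge c\Big\}\qquad(c>0)
$$
are null, and so is the irregular set $E_\psi$ on which the averages diverge. Multifractal analysis measures such a set $Z$ by its topological pressure $P_Z=P_Z(f,\phi)$. The theory of large deviations looks instead at finite times, through the rate
\begin{equation}\label{eq:Lc}
L(c)=-\lim_{\delta\to0}\limsup_{n\to\infty}\frac1n\log\nu\Big(\Big|\frac1nS_n\psi-\bar\psi\Big|\ge c-\delta\Big)
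\end{equation}
of a reference measure $\nu$.

The main theorem of Bomfim and Varandas \cite[Theorem~A]{BV} links the two points of view: when $\nu$ is a Gibbs measure it gives
\begin{equation}\label{eq:BV}
P_{\uX_c}\le P_{\oX_c}\le P-L(c).
\end{equation}
They proved equality for mixing repellers and, at the level of empirical measures, for maps with the almost product and uniform separation properties. Other exact formulas we know of rest on gluing orbits \cite{PS07,Th09,ZC} or on approximation by ergodic measures \cite{Cli13,STVW}. Likewise, the large deviations principle for weak Gibbs measures in \cite{PS18} assumes that ergodic measures are entropy dense. In such settings pressures and rates are both expressed through $h_\eta(f)+\int\phi\,d\eta$, with $\eta$ ranging over invariant measures.

Our first purpose is to find $P_{\oX_c}$ from the Gibbs property alone. The rate $L(c)$ records the total cost of a deviation, whereas the pressure also depends on when that cost is paid. We introduce a sequential rate $R\ge L$ that takes this into account. We prove that $R$ can replace $L$ in \eqref{eq:BV} for every weak Gibbs measure, and that the new bound is an equality when the unique equilibrium state is weak Gibbs (Theorem~\ref{thm:exact}). In that case we obtain the converse estimate
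$$
P-L(2c)\le P_{\oX_c}\le P-L(c),
$$
and we obtain Thompson's theorem on irregular sets \cite{Th10} without specification (Theorem~\ref{thm:compare} and Corollary~\ref{cor:level1}).

Our second purpose is to decide whether equality holds in \eqref{eq:BV}. It does not: both inequalities can be strict for a mixing subshift with a Gibbs measure of maximal entropy, and the factor $2$ above cannot be lowered (Theorem~\ref{thm:example}). On the other hand, for a Gibbs equilibrium state and a Bowen observable, both inequalities are asymptotically exact as $c\to0$ (Theorem~\ref{thm:small}). Finally, Theorem~\ref{thm:question} deals with the question raised in \cite{BV} for non-uniformly expanding maps.

Several ideas come from earlier work. Our upper bound is a finite Frostman argument, in the spirit of \cite{FH}. Our lower bound follows the theory of sets with large intersections, due to Falconer \cite{Fa} and brought to subshifts of finite type in \cite{FP,NZ}. In particular we adapt the criterion of Persson and Reeve \cite{PR}, which asks for measures on the approximating sets that converge to the reference measure with uniform bounds. The main work here is to produce these measures without gluing orbits. The proof of Theorem~\ref{thm:small} adapts Bradley's dichotomy for the coefficient $\psi^*$ of a stationary process (see \cite{Br}) and Ibragimov's doubling argument \cite{Ib}.

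Section~\ref{sec:statements} contains the definitions and statements. The general results are proved in Section~\ref{sec:proofs}. Section~\ref{sec:examples} contains the examples, including the proof of Theorem~\ref{thm:example}.

\section{Statement of the main results}\label{sec:statements}

\subsection{(Weak) Gibbs measures}

Put $d_n(x,y)=\max_{0\le j<n}d(f^jx,f^jy)$ and $B(x,n,\vep)=\{y:d_n(x,y)<\vep\}$.

\begin{definition}
A Borel probability $\nu$, not necessarily invariant, is a \emph{weak Gibbs measure} for $\phi$ if for every $\gamma>0$ and every sufficiently small $\vep>0$ there is $K=K(\gamma,\vep)$ such that
\begin{equation}\label{eq:gibbs}
K^{-1}e^{-\gamma n}\le\frac{\nu(B(x,n,\vep))}{e^{-nP+S_n\phi(x)}}\le Ke^{\gamma n}\qquad\text{for all }x\in M,\ n\ge1.
\end{equation}
It is a \emph{Gibbs measure} if this holds with $\gamma=0$.
\end{definition}

This is the notion of Pfister and Sullivan \cite{PS18}. In \cite{BV} the same name is used for Gibbs bounds along a sequence of times that depends on the point. That notion is relevant here only to Theorem~\ref{thm:question}.

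We recall the pressure of a set $Z\subset M$. Let
$$
m_\alpha(Z,\vep)=\lim_{N\to\infty}\inf\sum_ie^{-\alpha n_i+S_{n_i}\phi(x_i)},
$$
the infimum being over countable covers of $Z$ by balls $B(x_i,n_i,\vep)$ with $n_i\ge N$. Then $P_Z=\sup_{\vep>0}\inf\{\alpha:m_\alpha(Z,\vep)=0\}$. We use the following standard facts \cite{Pe}. The pressure is monotone and countably stable, $P_M=P$, and $P_Z=-\infty$ only for $Z=\emptyset$. Moreover,
\begin{equation}\label{eq:ergodic}
P_Z\ge h_\eta(f)+\int\phi\,d\eta\qquad\text{if $\eta$ is ergodic and $\eta(Z)=1$.}
\end{equation}

\subsection{Statement of the main results}

Let $\cM_1$ be the space of Borel probabilities on $M$ with the bounded Lipschitz metric
$$
D(\eta,\eta')=\sup\Big\{\Big|\int u\,d\eta-\int u\,d\eta'\Big|:\|u\|_\infty\le1,\ \operatorname{Lip}(u)\le1\Big\}.
$$
Put $\delta_{x,n}=\frac1n\sum_{j<n}\delta_{f^jx}$ and $A_n(\eta,\delta)=\{x:D(\delta_{x,n},\eta)<\delta\}$. For a closed set $C\subset\cM_1$, let $\oY(C)$ be the set of points $x$ such that $(\delta_{x,n})_n$ has an accumulation point in $C$. Given a weak Gibbs measure $\nu$, the usual upper large deviations rate is
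$$
L(\eta)=-\lim_{\delta\to0}\limsup_{n\to\infty}\frac1n\log\nu(A_n(\eta,\delta)).
$$

\begin{definition}
The \emph{sequential rate} $R(\eta)\in[0,\infty]$ is the infimum of the numbers $r\ge0$ with the following property. For every $\delta>0$ and every sufficiently small $\vep>0$ there are infinitely many $n$ for which some probability $m$ carried by $A_n(\eta,\delta)$ satisfies
$$
m(B(x,k,\vep))\le e^{rk+\delta n}\,\nu(B(x,k,\vep))\qquad\text{for all }x\in M,\ 1\le k\le n.
$$
\end{definition}

Imposing this only for $k=n$ would give $L(\eta)$. Thus $R$ is the cost of a deviation that may never be paid ahead of schedule. Both rates are lower semicontinuous and independent of the choice of $\nu$ (Lemma~\ref{lem:rates}). We write $R(C)=\inf_CR$ and $L(C)=\inf_CL$.

\begin{maintheorem}\label{thm:exact}
Let $f$ be a continuous map of a compact metric space, and let $\phi$ be a continuous potential that admits a weak Gibbs measure.
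\begin{enumerate}
\item For every closed $C\subset\cM_1$ we have $P_{\oY(C)}\le P-R(C)\le P-L(C)$.
\item If $\phi$ has a unique equilibrium state $\mu$, and $\mu$ is weak Gibbs, then
$$
P_{\oY(C)}=P-R(C).
$$
More generally, for every non-empty open $U\subset M$ and all closed sets $C_1,C_2,\ldots\subset\cM_1$, the set $U\cap\bigcap_j\oY(C_j)$ has pressure $P-\sup_jR(C_j)$.
\end{enumerate}
\end{maintheorem}

For a closed $I\subset\R$ put $C_I=\{\eta:\int\psi\,d\eta\in I\}$ and $\oX_I=\{\limsup\frac1nS_n\psi\in I\}$. Then $\oX_I\subset\oY(C_I)$. By compactness, $L(C_I)$ is the limit as $\delta\to0$ of the upper large deviations rates of the $\delta$-neighborhoods of $I$. Hence part (1) contains \cite[Theorem~A]{BV}, with weaker hypotheses and a smaller bound. Similarly, for $C_c=\{\eta:|\int\psi\,d\eta-\bar\psi|\ge c\}$ we have $\oX_c=\oY(C_c)$, and $L(C_c)$ is the number $L(c)$ in \eqref{eq:Lc}. Part (2) fails if only a non-invariant Gibbs measure is given; see Subsection~\ref{ss:noninv}.

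The next result controls the sequential rate by the usual one.

\begin{maintheorem}\label{thm:compare}
Assume that the unique equilibrium state $\mu$ is weak Gibbs. For all $\eta\in\cM_1$ and $0<\lambda<1$,
$$
R\big((1-\lambda)\mu+\lambda\eta\big)\le\min\Big\{\lambda R(\eta),\ \frac{\lambda}{1-\lambda}L(\eta)\Big\}.
$$
\end{maintheorem}

\begin{maincorollary}\label{cor:level1}
Assume that the unique equilibrium state $\mu$ is weak Gibbs, and let $\psi$ be continuous.
\begin{enumerate}
\item For all $0<c<c'$,
$$
0<L(c)\le P-P_{\oX_c}=R(C_c)\le\frac{c}{c'-c}\,L(c').
$$
In particular $P-L(2c)\le P_{\oX_c}\le P-L(c)$.
\item The function $c\mapsto(P-P_{\oX_c})/c$ is non-decreasing. Hence $c\mapsto P_{\oX_c}$ is strictly decreasing as long as $\oX_c\ne\emptyset$.
\item $P_{\oX_c\cap E_\psi}=P_{\oX_c}$ for every $c>0$, and $E_\psi$ is either empty or has pressure $P$.
\item If $I=[a,b]$ with $\bar\psi<a<b$, then $P_{\oX_I}=P-R(C_I)$.
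\end{enumerate}
\end{maincorollary}

The constant in part (1) is optimal for every ratio $c'/c$.

\begin{maintheorem}\label{thm:example}
Let $\lambda>1$ and $0<\tau<1$. There are a topologically mixing subshift whose unique measure of maximal entropy is Gibbs, a locally constant $\psi$ and $c>0$ such that, for $\phi=0$:
\begin{enumerate}
\item $0<L(\lambda c)<\infty$ and $P-P_{\oX_c}\ge\dfrac{1-\tau}{\lambda-1}\,L(\lambda c)$;
\item $\uX_c$ is non-empty and countable, so $P_{\uX_c}=0$, whereas $P_{\oX_c}\ge(1-\tau)P>0$.
\end{enumerate}
\end{maintheorem}

Thus $2c$ cannot be replaced by $\lambda c$ for any $\lambda<2$, and $(P-P_{\oX_c})/L(c)$ can be arbitrarily large. Part (2) provides the example with $P_{\uX_c}<P_{\oX_c}$ asked for in \cite[Section~4.5]{BV}.

For small deviations of regular observables these gaps close. Recall that $\psi$ satisfies the \emph{Bowen condition} if there are $\vep_0,V>0$ such that $|S_n\psi(x)-S_n\psi(y)|\le V$ whenever $d_n(x,y)<\vep_0$.

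\begin{maintheorem}\label{thm:small}
Assume that the unique equilibrium state $\mu$ is Gibbs. Let $\psi$ be continuous, satisfy the Bowen condition, and not be cohomologous to a constant in $L^2(\mu)$. Then
$$
\lim_{c\to0}\frac{P-P_{\oX_c}}{L(c)}=\lim_{c\to0}\frac{P-P_{\uX_c}}{L(c)}=1.
$$
\end{maintheorem}

Our last result needs no Gibbs property.

\begin{maintheorem}\label{thm:question}
Let $f$, $\phi$ and $\psi$ be continuous with $P<\infty$, and put $b=\|\psi-\bar\psi\|_\infty$. For all $0<c<c'\le b$,
$$
P-P_{\oX_{c'}}\ge\frac{c'-c}{b-c}\,\big(P-P_{\uX_c}\big).
$$
In particular, if $P_{\uX_c}<P$ for all $c>0$, then $P_{\oX_c}<P$ for all $c>0$.
\end{maintheorem}

For a class of non-uniformly expanding maps, \cite{BV} states that $P_{\uX_c}<P$ for all $c>0$ and asks whether $P_{\oX_c}=P$ can occur at the same time. By Theorem~\ref{thm:question} it cannot. The proof in \cite{BV} intersects $\uX_c$ with the set $H$ of points having infinitely many hyperbolic times. If the question is read with that restriction, we obtain the negative answer only under the additional assumption $P_{M\setminus H}<P$.

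We do not have an exact formula for $P_{\uX_c}$, and we leave the following open.

\smallskip
\noindent{\bf Question:} Under the hypotheses of Theorem~\ref{thm:small}, can $P_{\oX_c}<P-L(c)$ hold for arbitrarily small $c$?

\section{Proof of the main results}\label{sec:proofs}

\subsection{Preliminary estimates}

Replacing $\phi$ by $\phi-P$, we assume throughout this section that $P=0$. Put $g_n=e^{S_n\phi}$, so that $g_{n+k}=g_n\cdot g_k\circ f^n$. The letter $K$ denotes constants that may change from line to line. They may depend on exponents and radii, but not on points, sets or lengths of orbit segments.

Call $\vep$ \emph{$\gamma$-fine} if \eqref{eq:gibbs} holds with exponent $\gamma$ at all radii up to $10\vep$, and $|\phi(x)-\phi(y)|\le\gamma$ whenever $d(x,y)\le10\vep$. All small $\vep$ are $\gamma$-fine. For $Z\subset M$ put $Z^{n,\rho}=\bigcup_{z\in Z}B(z,n,\rho)$, and note that $A_n(\eta,\delta)^{n,\rho}\subset A_n(\eta,\delta+\rho)$.

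An \emph{$(n,\rho)$-net} of $Z$ is a maximal subset $E\subset Z$ whose points are at mutual $d_n$-distance at least $\rho$. The balls $B(x,n,\rho)$, $x\in E$, cover $Z$, and the balls $B(x,n,\rho/2)$ are disjoint. So if $\rho$ is $\beta$-fine,
\begin{equation}\label{eq:net}
\sum_{x\in E}g_n(x)\le Ke^{\beta n}\,\nu(Z^{n,\rho}).
\end{equation}

\begin{lemma}\label{lem:rates}
For $0\le r<\infty$, we have $R(\eta)\le r$ if and only if for every $\delta>0$ there are $\vep>0$ and infinitely many $n$ for which some probability $m$ carried by $A_n(\eta,\delta)$ satisfies
\begin{equation}\label{eq:seq}
m(B(x,k,\vep))\le e^{rk+\delta n}g_k(x)\qquad\text{for all }x\in M,\ 1\le k\le n.
\end{equation}
The functions $L$ and $R$ are lower semicontinuous and independent of $\nu$, and $L\le R$.
\end{lemma}

\begin{proof}
For small $\vep$, large $n$ and $k\le n$, the numbers $\nu(B(x,k,\vep))$ and $g_k(x)$ differ by a factor of at most $e^{\delta n}$. Also, \eqref{eq:seq} persists when $\vep$ decreases. Since $\delta$ is arbitrary, the equivalence follows, and it shows that $R$ does not depend on $\nu$. If $\nu'$ is another weak Gibbs measure, covering by a net and using \eqref{eq:net} gives $\nu'(Z)\le Ke^{2\beta n}\nu(Z^{n,\rho})$ for small $\rho$. So $L$ does not depend on $\nu$ either.

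Semicontinuity follows from the inclusion $A_n(\eta',\delta/2)\subset A_n(\eta,\delta)$, valid for $D(\eta,\eta')<\delta/2$. Finally, suppose \eqref{eq:seq} holds with a $\delta$-fine $\vep<\delta$. Summing it with $k=n$ over a net of $A_n(\eta,\delta)$ gives $1\le Ke^{(r+2\delta)n}\nu(A_n(\eta,2\delta))$. Hence $L\le R$.
\end{proof}

\begin{lemma}\label{lem:ld}
Let $\nu$ be weak Gibbs. Then $\eta\mapsto h_\eta(f)$ is upper semicontinuous, and
$$
\lim_{n\to\infty}\frac1n\log\int e^{S_nu}\,d\nu=\Ptop(f,\phi+u)
$$
for every continuous $u$. If $\mu$ is the unique equilibrium state, then $\nu(M\setminus A_n(\mu,\delta))$ decays exponentially for every $\delta>0$.
\end{lemma}

\begin{proof}
Let $\vep$ be $\gamma$-fine and $\rho\le\vep$. By \eqref{eq:net}, an $(n,\rho)$-net of $B(x,n,\vep)$ has at most $Ke^{3\gamma n}$ points. Thus $f$ has zero tail entropy, which implies upper semicontinuity by Misiurewicz's theorem \cite{Mi}.

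Given $\beta>0$, a small $\rho$ and an $(n,\rho)$-net $E$ of $M$, the quantities $\int e^{S_nu}d\nu$ and $\sum_Ee^{S_n(\phi+u)}$ differ by a factor of at most $Ke^{2\beta n}$. This gives the limit.

By semicontinuity, equilibrium states $\eta_t$ for $\phi+tu$ exist and converge to $\mu$ as $t\to0$. Hence $\Ptop(f,\phi+tu)\le t\int u\,d\eta_t=t\int u\,d\mu+o(t)$. By Chebyshev's inequality, each fixed deviation of $\frac1nS_nu$ from $\int u\,d\mu$ has exponentially small measure. Finitely many functions $u$ suffice to control a neighborhood of $\mu$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}(1)}

We may assume $R(C)>0$. Fix $0\le r<R(C)$. By Lemma~\ref{lem:rates}, each $\eta\in C$ has a $\delta>0$ such that, for every $\vep>0$ and all large $n$, no probability carried by $A_n=A_n(\eta,\delta)$ satisfies \eqref{eq:seq}. Finitely many of the corresponding open balls in $\cM_1$ cover $C$. It therefore suffices to show that $\limsup_nA_n$ has pressure at most $-r$.

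Let $\vep$ be $\delta/2$-fine, let $n$ be large, and let $E$ be an $(n,\vep)$-net of $A_n$. Among the finite measures $m$ on $E$ such that
\begin{equation}\label{eq:constraints}
m(B(y,k,2\vep))\le e^{rk}g_k(y)\qquad(y\in E,\ 1\le k\le n),
\end{equation}
choose one of largest mass. A ball $B(x,k,\vep)$ containing a point $y\in E$ lies in $B(y,k,2\vep)$. So $m(B(x,k,\vep))\le e^{rk+\delta n/2}g_k(x)$ for all $x\in M$ and $k\le n$. Since $m/m(E)$ cannot satisfy \eqref{eq:seq}, we have $m(E)<e^{-\delta n/2}$.

By maximality, every point of $E$ lies in a ball for which \eqref{eq:constraints} is an equality. For each $k$, let $F_k$ be a $(k,4\vep)$-net of the set of centers of such balls of length $k$. The balls $B(y,k,2\vep)$, $y\in F_k$, are disjoint, so
$$
\sum_{y\in F_k}e^{rk}g_k(y)\le m(E)<e^{-\delta n/2}.
$$
In particular $F_k\neq\emptyset$ forces $k\|\phi\|_\infty>\delta n/2$. The balls $B(y,k,7\vep)$ with $y\in F_k$ and $k\le n$ cover $A_n$. Their lengths tend to infinity with $n$, and their total weight is at most $ne^{-\delta n/2}$. Summing over large $n$ gives $m_{-r}(\limsup_nA_n,7\vep)=0$. As $\vep$ is arbitrarily small, this proves the claim. \qed

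\subsection{Proof of Theorem~\ref{thm:compare}}

In this subsection and the next, $\nu=\mu$ is the unique equilibrium state. The following lemma uses the invariance of $\mu$ to put a typical orbit segment in front of a given deviation. It takes the place of specification.

\begin{lemma}\label{lem:prefix}
Let $\rho$ be $\beta$-fine, let $n\ge1$, and let $a:\mathbb Z\to[0,\infty)$. Let $m$ be a probability with $m(B(x,k,2\rho))\le e^{a(k)}g_k(x)$ for all $x$ and $1\le k\le n$. Define
$$
\xi(z)=\int\frac{\mathbf 1_{B(y,n,\rho)}(z)}{\mu(B(y,n,\rho))}\,dm(y),\qquad m_J=(\xi\circ f^J)\,\mu\quad(J\ge1).
$$
Then the $m_J$ are probabilities, $f_*m_{J+1}=m_J$, and:
\begin{enumerate}
\item[(i)] if $m$ is carried by $A_n(\eta,\delta)$, then $m_J$ is carried by $f^{-J}A_n(\eta,\delta+\rho)$;
\item[(ii)] $m_J(Z)\le Ke^{4\beta(J+n)}\mu(Z^{J,\rho})$ for every Borel set $Z$;
\item[(iii)] $m_J(B(x,k,\rho))\le Ke^{5\beta(J+n)+a(k-J)}g_k(x)$ for all $x$ and $1\le k\le J+n$;
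\item[(iv)] $\xi\le Ke^{2\beta n+a(n)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertions and (i) follow from the invariance of $\mu$ and the definition of $\xi$. The set $B(x,J,\rho)\cap f^{-J}B(y,n,\rho)$ is contained in $B(z,J+n,2\rho)$ for each of its points $z$, and $g_{J+n}(z)\le e^{\beta(J+n)}g_J(x)g_n(y)$. Hence
\begin{equation}\label{eq:decouple}
\frac{\mu\big(B(x,J,\rho)\cap f^{-J}B(y,n,\rho)\big)}{\mu(B(y,n,\rho))}\le Ke^{3\beta(J+n)}g_J(x).
\end{equation}
Integrating in $y$, summing over $x$ in a $(J,\rho)$-net of $Z$ and using \eqref{eq:net} gives (ii).

For $k\le J$, (iii) follows from (ii), because $B(x,k,\rho)^{J,\rho}\subset B(x,k,2\rho)$. For $k>J$, only points $y\in B(f^Jx,k-J,2\rho)$ contribute to $m_J(B(x,k,\rho))$. So (iii) follows from \eqref{eq:decouple} and the hypothesis on $m$. Finally, $\mu(B(y,n,\rho))\ge K^{-1}e^{-2\beta n}g_n(z)$ for $y\in B(z,n,\rho)$, which gives (iv).
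\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Fix $\delta>0$ and put $J=\lceil n(1-\lambda)/\lambda\rceil$. Let $\beta$ be small in terms of $\delta$ and $\lambda$, and let $\rho<\beta$ be $\beta$-fine and small. For infinitely many $n$ we apply Lemma~\ref{lem:prefix} to a probability $m$ carried by $A_n(\eta,\beta)$, chosen in one of two ways.

If $r=R(\eta)<\infty$, take $m$ from Lemma~\ref{lem:rates}, with $a(k)=r\max\{k,0\}+\beta n$, and put $r'=\lambda r$.

If $r=L(\eta)<\infty$, take $n$ with $\mu(A_n(\eta,\beta))\ge e^{-(r+\beta)n}$, and let $m=\mu(\,\cdot\mid A_n(\eta,\beta))$. For large $n$ we may use $a(k)=rn\mathbf 1_{k>0}+3\beta n$. Put $r'=\lambda r/(1-\lambda)$.

In both cases $a(k-J)\le r'k+3\beta n$ for $1\le k\le J+n$. By (ii),
$$
m_J\big(M\setminus A_J(\mu,\delta)\big)\le Ke^{4\beta(J+n)}\mu\big(M\setminus A_J(\mu,\delta/2)\big).
$$
The exponential rate in Lemma~\ref{lem:ld} does not depend on $\beta$, so the right side tends to $0$ if $\beta$ is small. Let $m'=m_J(\,\cdot\mid A_J(\mu,\delta))$. For large $n$, (i) shows that $m'$ is carried by $A_{J+n}((1-\lambda)\mu+\lambda\eta,2\delta)$, and (iii) gives
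$$
m'(B(x,k,\rho))\le 2Ke^{r'k+8\beta(J+n)}g_k(x)\le e^{r'k+2\delta(J+n)}g_k(x)\qquad(1\le k\le J+n).
$$
By Lemma~\ref{lem:rates}, $R((1-\lambda)\mu+\lambda\eta)\le r'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}(2)}

The errors $e^{\beta n}$ in Lemma~\ref{lem:prefix} leave no control on balls of length much smaller than $n$. We recover it by averaging over the length of the prefix and discarding a small set. The next lemma, a variant of Bowen's counting argument \cite{Bo73}, will bound the discarded set.

\begin{lemma}\label{lem:concat}
Let $\vep$ be $\gamma$-fine and $0<\tau<1$. There are $N$ and $K_0$ with the following property. Let $J\ge N$, and let $\cB$ be a finite set of pairs $(x,k)$ with $N\le k\le J$ and $\sum_{\cB}e^{4\gamma k}g_k(x)\le1$. Put $\Omega=\bigcup_{\cB}B(x,k,5\vep)$. Then
$$
Z=\big\{z:\#\{0\le j<J:f^jz\in\Omega\}\ge\tau J\big\}\quad\text{satisfies}\quad\mu(Z)\le K_0e^{-\gamma\tau J/2}.
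$$
\end{lemma}

\begin{proof}
Put $\beta=\gamma\tau/16$ and let $\rho\le\vep$ be $\beta$-fine. Fix an $(\ell,\rho)$-net $E_\ell$ of $M$ for each $\ell\ge1$, and a $(k,\rho)$-net $E_{x,k}$ of $B(x,k,5\vep)$ for each $(x,k)\in\cB$. By \eqref{eq:net}, $\sum_{E_\ell}g_\ell\le Ke^{\beta\ell}$ and $\sum_{E_{x,k}}g_k\le Ke^{2\gamma k}g_k(x)$. Thus
$$
a:=1+\sum_{\ell\ge1}e^{-2\beta\ell}\sum_{E_\ell}g_\ell<\infty,\qquad
b:=\sum_{(x,k)\in\cB}e^{\gamma k}\sum_{E_{x,k}}g_k\le Ke^{-\gamma N}.
$$
Choose $N$, independently of $\cB$, so that $ab\le1/2$.

Given $z\in Z$, scan the times $j=0,1,\dots,J-1$. On reaching a time $j$ with $f^jz\in\Omega$, choose $(x,k)\in\cB$ with $f^jz\in B(x,k,5\vep)$, mark the interval $[j,j+k)$, and resume at $j+k$. The marked intervals are disjoint, lie in $[0,2J)$, and have total length $J'\ge\tau J$. The rest of $[0,2J)$ consists of possibly empty gaps, one before each marked interval and one at the end.

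The \emph{code} of $z$ lists the gap lengths and the chosen pairs. For each non-empty interval it also lists a point of the corresponding net $E_\ell$ or $E_{x,k}$ that $\rho$-shadows $z$ on that interval. Let $w$ be the product of the values of $g_\ell$ and $g_k$ at these points. The points with a given code lie in one ball $B(z,2J,2\rho)$, whose measure is at most $Ke^{4\beta J}w$. Multiply this bound by $e^{\gamma(J'-\tau J)}e^{2\beta(2J-J'')}\ge1$, where $J''$ is the total length of the gaps. Summing over the codes with $p$ marked intervals, and then over $p$, gives
$$
\mu(Z)\le Ke^{8\beta J-\gamma\tau J}\sum_{p\ge1}a^{p+1}b^p\le aKe^{-\gamma\tau J/2}.\qedhere
$$
\end{proof}

For $l\ge1$ consider the open set $O(\eta,l)=\bigcup_{n\ge l}A_n(\eta,1/l)$. Note that $\oY(\{\eta\})=\bigcap_lO(\eta,l)$.

\begin{lemma}\label{lem:key}
Let $R(\eta)\le r<\infty$, $l\ge1$ and $0<\tau<1$, and let $\vep$ be $\gamma$-fine. There is $N$ such that, for every $\delta>0$, there are a probability $\bar m$ with bounded density with respect to $\mu$ and a Borel set $G$ satisfying
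$$
\bar m(O(\eta,l))=1,\qquad D(\bar m,\mu)<2\delta,\qquad\bar m(G)\ge1-2\tau,
$$
and
$$
\bar m\big(G\cap B(x,k,\vep)\big)\le e^{(r+6\gamma)k}g_k(x)\qquad\text{for all }x\in M,\ k\ge N.
$$
\end{lemma}

\begin{proof}
Take $N$ from Lemma~\ref{lem:concat}, so large that $\sum_{k\ge N}e^{-\gamma k}\le1$. Let $\beta$ be small in terms of $\gamma,\tau,l,\delta$, and let $\rho<\min\{\beta,\vep\}$ be $\beta$-fine and small. Lemma~\ref{lem:rates} gives arbitrarily large $n$ and a probability $m$ carried by $A_n(\eta,\beta)$ to which Lemma~\ref{lem:prefix} applies with $a(k)=r\max\{k,0\}+\beta n$. Put $J=\lceil n/(10l)\rceil$ and
$$
\bar m=\frac1J\sum_{j=J+1}^{2J}m_j=\int\delta_{z,J}\,dm_{2J}(z).
$$
Its density is bounded by (iv). If $f^jz\in A_n(\eta,2\beta)$ and $j\le2J$, then $D(\delta_{z,j+n},\eta)\le2\beta+4J/n<1/l$. So $\bar m(O(\eta,l))=1$ by (i). Since $2J\le n$, (ii) gives
\begin{equation}\label{eq:transfer}
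m_{2J}(Z)\le Ke^{8\beta n}\mu(Z^{2J,\rho}).
\end{equation}
With Lemma~\ref{lem:ld}, this shows that $m_{2J}(A_J(\mu,\delta))\to1$. Hence $D(\bar m,\mu)<2\delta$ for large $n$.

\emph{Long balls.} Use (iii) for $k\le j+n$ and (iv) for $k>j+n$. For $j\le2J$ and all $k\ge1$ we get
$$
m_j(B(y,k,\rho))\le Ke^{11\beta n+(r+\beta)k}g_k(y).
$$
Summing over a $(k,\rho)$-net of $B(x,k,\vep)$ and using \eqref{eq:net} gives
$$
\bar m(B(x,k,\vep))\le Ke^{11\beta n+(r+\gamma+2\beta)k}g_k(x).
$$
For $k\ge J$ this is at most $e^{(r+2\gamma)k}g_k(x)$, provided $\beta$ is small and $n$ is large.

\emph{Short balls.} For $N\le k<J$, let $F_k$ be a $(k,4\vep)$-net of the set
$$
\big\{x:\bar m(B(x,k,2\vep))>e^{5\gamma k}g_k(x)\big\}.
$$
Let $\cB=\{(x,k):N\le k<J,\ x\in F_k\}$ and $G=M\setminus\bigcup_{\cB}B(x,k,4\vep)$. If $N\le k<J$ and $y\in G\cap B(x,k,\vep)$, then
$$
\bar m(B(x,k,\vep))\le\bar m(B(y,k,2\vep))\le e^{5\gamma k}g_k(y)\le e^{6\gamma k}g_k(x).
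$$

It remains to estimate $\bar m(G)$. The balls $B(x,k,2\vep)$, $x\in F_k$, are disjoint, so $\sum_{F_k}e^{5\gamma k}g_k\le1$. Thus Lemma~\ref{lem:concat} applies to $\cB$. Let $Z_0$ be the set of $z$ such that $f^jz\notin G$ for at least $\tau J$ times $j<J$. Since $\rho<\vep$, the set $Z_0^{2J,\rho}$ is contained in the set $Z$ of that lemma. By \eqref{eq:transfer},
$$
\bar m(M\setminus G)\le\tau+m_{2J}(Z_0)\le\tau+KK_0e^{8\beta n-\gamma\tau J/2}\le2\tau
$$
for small $\beta$ and large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(2)]
By part (1) we need only the lower bound, and we may assume $r=\sup_jR(C_j)<\infty$. Choose $\eta_j\in C_j$ with $R(\eta_j)\le r$, and enumerate the sets $O(\eta_j,l)$, $j,l\ge1$, as $O_1,O_2,\ldots$. Fix $\gamma>0$ and a $\gamma$-fine $\vep$, and put $s=r+7\gamma$. Let $\bar B(x,k)=\{y:d_k(x,y)\le\vep/2\}$. For a finite measure $m$ define
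$$
\|m\|_k=\sup_{x\in M}\frac{m(\bar B(x,k))}{e^{sk}g_k(x)},\qquad\|m\|_*=\sup_{k\ge1}\|m\|_k.
$$
Since the balls are closed, $m(\bar B(x,k))$ is upper semicontinuous in $(m,x)$. So each $\|\cdot\|_k$ is weak$^*$ upper semicontinuous. For bounded $u\ge0$, \eqref{eq:gibbs} gives
\begin{equation}\label{eq:bounded}
\|u\mu\|_k\le K\|u\|_\infty e^{-6\gamma k}.
\end{equation}

\emph{Claim.} Given a continuous $u\ge0$, an index $i$ and $\theta>0$, there is a continuous $u'\ge0$ with
$$
\supp u'\subset O_i\cap\supp u,\qquad\int u'\,d\mu\ge\int u\,d\mu-2\theta,\qquad\|u'\mu\|_*\le\|u\mu\|_*+2\theta.
$$

To prove it, apply Lemma~\ref{lem:key} to $O_i$ with $4\tau\|u\|_\infty\le\theta$, and enlarge $N$ so that $\|u\|_\infty e^{-\gamma N}\le\theta$. Put $m=u\mathbf 1_G\bar m$. Then $\|m\|_k\le\theta$ for $k\ge N$. As $\delta\to0$ with $N$ fixed, $u\bar m\to u\mu$. So for small $\delta$ we have $m(M)\ge\int u\,d\mu-\theta$, and $\|m\|_k\le\|u\mu\|_*+\theta$ for the finitely many $k<N$.

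Now $m=v\mu$, where $v$ is bounded and vanishes outside the open set $O_i\cap\{u>0\}$. Approximate $v$ in $L^1(\mu)$ by a continuous $u'$ with compact support in that open set and $0\le u'\le\|v\|_\infty$. By \eqref{eq:bounded}, $\|u'\mu\|_k\le\theta$ for all $k$ beyond a threshold that is independent of the approximation. For the remaining $k$, and for the total mass, a close approximation changes the bounds by at most $\theta$. The claim follows.

As $\mu$ has full support, there is a continuous $u_0\ge0$ supported in $U$ with $\int u_0\,d\mu=1$. By \eqref{eq:bounded}, $\|u_0\mu\|_*<\infty$. Obtain $u_i$ from $u_{i-1}$ by the claim, with $\theta=2^{-i-2}$. The measures $u_i\mu$ have mass at least $1/2$ and bounded norms $\|\cdot\|_*$. In particular their masses are bounded.

Let $m_\infty$ be a weak$^*$ accumulation point. It is non-zero and is carried by $\bigcap_i\supp u_i$, which lies in $Z=U\cap\bigcap_j\oY(C_j)$. For open balls, $m_\infty(B(x,k,\vep/2))\le K_1e^{sk}g_k(x)$, with $K_1$ independent of $x$ and $k$. Summing over any cover of $Z$ gives $m_{-s}(Z,\vep/2)\ge m_\infty(M)/K_1>0$. Thus $P_Z\ge-r-7\gamma$, and $\gamma$ is arbitrary.
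\end{proof}

\subsection{Proof of Corollary~\ref{cor:level1}}

Lemma~\ref{lem:ld} gives $L(c)>0$. If $\eta\in C_{c'}$ and $\lambda=c/c'$, then $(1-\lambda)\mu+\lambda\eta\in C_c$. So (1) and (2) follow from Theorems~\ref{thm:exact} and~\ref{thm:compare}.

Conditioning $\mu$ on $A_n(\mu,\delta)$ shows that $R(\mu)=0$. Since $\oY(C_c)\cap\oY(\{\mu\})\subset\oX_c\cap E_\psi$, Theorem~\ref{thm:exact}(2) gives the first assertion of (3). If $E_\psi\ne\emptyset$, then some $\oX_{c'}$ is non-empty, so $R(C_{c'})<\infty$. Hence $P_{E_\psi}\ge-\frac c{c'}R(C_{c'})$ for all $c<c'$, and we let $c\to0$.

For (4), the upper bound is Theorem~\ref{thm:exact}(1), and we may assume $r=R(C_{[a,\infty)})<\infty$. We have $r>0$, so Theorem~\ref{thm:compare} gives $R(C_{[b,\infty)})\ge r(b-\bar\psi)/(a-\bar\psi)>r$. As $\oY(C_{[a,\infty)})\subset\oX_I\cup\oY(C_{[b,\infty)})$, it follows that $P_{\oX_I}\ge-r\ge-R(C_I)$. \qed

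\subsection{Proof of Theorem~\ref{thm:small}}

Assume $\bar\psi=0$. Integrals and $L^p$ norms below refer to $\mu$ unless another measure is shown. Take $\vep_0$ and $V\ge2\|\psi\|_\infty$ as in the Bowen condition, with $\vep_0$ so small that the Gibbs property holds at all radii up to $\vep_0$. If $d_n(x,y)<\rho\le\vep_0/2$, then $B(y,n,\rho)\subset B(x,n,2\rho)$, and so $g_n(y)\le Kg_n(x)$.

For $\omega>0$, let $\cC_n(\omega)$ be the set of continuous $F>0$ such that
$$
e^{-\omega}F\le F\circ f\le e^\omega F,\qquad F(x)\le e^\omega F(y)\ \text{ whenever }d_n(x,y)<\vep_0.
$$
These sets increase with $n$ and $\omega$. Let $\cC(\omega)=\bigcup_n\cC_n(\omega)$.

\begin{lemma}\label{lem:mixing}
There is a non-decreasing function $\theta$ on $(0,1]$, with $\theta(\omega)\to0$ as $\omega\to0$, such that for all $n$, $F\in\cC_n(\omega)$ and $G\in\cC(\omega)$,
$$
\int F\cdot G\circ f^n\le(1+\theta(\omega))\int F\int G,\qquad
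\Big|\int F\cdot G\circ f^n-\int F\int G\Big|\le\theta(\omega)\|F\|_2\|G\|_1.
$$
\end{lemma}

\begin{proof}
Call $(F,G,n)$ an \emph{$\omega$-triple} if $F\in\cC_n(\omega)$, $G\in\cC(\omega)$ and $\int F=\int G=1$. Let $\kappa(\omega)\ge1$ be the supremum of $\int F\cdot G\circ f^n$ over all $\omega$-triples.

\emph{Step 1: a domination estimate.} For $\rho\le\vep_0/2$, every $1$-triple, every $J\ge1$ and every Borel set $Z$,
\begin{equation}\label{eq:domination}
\int F\cdot\mathbf 1_Z\circ f^n\cdot G\circ f^{n+J}\le K\mu(Z^{J,\rho}).
\end{equation}
Indeed, let $G\in\cC_{n'}(1)$. Let $x_1,x_2,x_3$ range over an $(n,\rho)$-net of $M$, a $(J,\rho)$-net of $Z$ and an $(n',\rho)$-net of $M$. The set
$$
B(x_1,n,\rho)\cap f^{-n}B(x_2,J,\rho)\cap f^{-n-J}B(x_3,n',\rho)
$$
has measure at most $Kg_n(x_1)g_J(x_2)g_{n'}(x_3)$, and on it the integrand is at most $e^2F(x_1)G(x_3)$. Summing, and using the disjointness of the balls of radius $\rho/2$, gives \eqref{eq:domination}. The case $Z=M$, $J=1$ shows that $\kappa(1)<\infty$.

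\emph{Step 2: inserting a fixed function.} For each continuous $H>0$,
\begin{equation}\label{eq:insert}
\int F\cdot(HG)\circ f^n-\int H\int F\cdot G\circ f^n\longrightarrow0\qquad(\omega\to0),
\end{equation}
uniformly over $\omega$-triples. To see this, fix $J$ and put $H_J=S_JH/J$. Compose the first integrand with $f^j$ and average over $0\le j<J$. This shows that the first integral equals $\int F\cdot H_J\circ f^n\cdot G\circ f^{n+J}$ up to a factor $e^{\pm J\omega}$. Likewise $\int F\cdot G\circ f^n$ equals $\int F\cdot G\circ f^{n+J}$ up to such a factor.

Given $\tau>0$, let $Z=\{|H_J-\int H|>\tau\}$. Choose $\rho\le\vep_0/2$ so that $H$ varies by at most $\tau/2$ at distance $\rho$. Then $\mu(Z^{J,\rho})\to0$ as $J\to\infty$, by the ergodic theorem. By \eqref{eq:domination}, the upper limit as $\omega\to0$ of the absolute value of the difference in \eqref{eq:insert} is at most $\tau\kappa(1)+K\|H\|_\infty\mu(Z^{J,\rho})$. Let $J\to\infty$ and then $\tau\to0$.

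\emph{Step 3: the limit $\kappa_0=\lim_{\omega\to0}\kappa(\omega)$ equals $1$.} Fix an $\omega_1$-triple $(F_1,G_1,n_1)$ with $\omega_1\le1/2$, and put $H=F_1\cdot G_1\circ f^{n_1}$. Choose $\omega$-triples $(F,G,n)$ with $\omega\to0$ and $\int F\cdot G\circ f^n\to\kappa_0$. For $\omega\le\omega_1$ we have
$$
\tilde F=F\cdot F_1\circ f^n\in\cC_{n+n_1}(2\omega_1),\qquad\tilde G=G_1G\in\cC(2\omega_1).
$$
Applying \eqref{eq:insert} to the triples $(F,1,n)$ and $(1,G,n)$ gives $\int\tilde F\to1$ and $\int\tilde G\to1$. Moreover, $\int\tilde F\cdot\tilde G\circ f^{n+n_1}$ equals $\int F\cdot(HG)\circ f^n$ up to a factor $e^{\pm n_1\omega}$. So it tends to $\kappa_0\int H$, and therefore $\kappa_0\int H\le\kappa(2\omega_1)$. Taking the supremum over $\omega_1$-triples gives $\kappa_0\kappa(\omega_1)\le\kappa(2\omega_1)$. Hence $\kappa_0^2\le\kappa_0$, that is, $\kappa_0=1$.

\emph{Step 4: the lower bound.} Write $\kappa(\omega)=1+\zeta$. For $F\in\cC_n(\omega)$ and $T>0$, put $F_T=\min\{F,T\}$. Then $2T-F_T\in\cC_n(\omega)$ and $\int F_T\ge\int F-\|F\|_2^2/T$. The definition of $\kappa$, applied to $2T-F_T$, yields
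$$
\int F\cdot G\circ f^n\ge\int F_T\cdot G\circ f^n\ge\Big(\int F-\frac{\|F\|_2^2}{T}-2\zeta T\Big)\int G.
$$
Optimizing in $T$ shows that $\theta=\zeta+3\sqrt\zeta$ has the required properties.
\end{proof}

\begin{lemma}\label{lem:quadratic}
The function $\Lambda(t)=\Ptop(f,\phi+t\psi)$ is positive for small $t\ne0$, and $\Lambda(at)/\Lambda(t)\to a^2$ as $t\to0$ for every $a\in\R$.
\end{lemma}

\begin{proof}
Since $\psi$ is not a coboundary in $L^2(\mu)$, the norms $\|S_n\psi\|_2$ are unbounded. Choose $n_0$ with $\|S_{n_0}\psi\|_2$ large, and put $n_k=2^kn_0$ and $\sigma_k=\|S_{n_k}\psi\|_2$.

The function $S_{n_k}\psi$ is the difference of the two functions $\sigma_k+\max\{\pm S_{n_k}\psi,0\}$. These belong to $\cC_{n_k}(V/\sigma_k)$ and have $L^2$ norm at most $2\sigma_k$. So Lemma~\ref{lem:mixing} gives $|\sigma_{k+1}^2/\sigma_k^2-2|\le32\,\theta(V/\sigma_k)$. By induction, if $\sigma_0$ is large, then $4/3\le\sigma_{k+1}/\sigma_k\le2$ for all $k$.

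Let $u_k(s)=\int\exp(sS_{n_k}\psi/\sigma_k)$. We claim that there is $s_0>0$ with $u_k(\pm s_0)\le2$ for all $k$. There is an absolute constant $K_2$ such that
$$
e^{\lambda y}-1-\lambda y\le K_2y^2+\tfrac14(e^y-1-y)\qquad(y\in\R,\ 0<\lambda\le3/4).
$$
Note that $e^{tS_n\psi}\in\cC_n(|t|V)$. If $s=\pm s_0$ and $u_k(s)\le2$, then Lemma~\ref{lem:mixing} and the last inequality give
$$
u_{k+1}(s)\le\big(1+\theta(s_0V/\sigma_0)\big)\,u_k\Big(\frac{\sigma_k}{\sigma_{k+1}}s\Big)^2\le\big(1+\theta(s_0V/\sigma_0)\big)\Big(\frac54+K_2s_0^2\Big)^2.
$$
For small $s_0$ the right side is at most $2$, and also $u_0(\pm s_0)\le2$. This proves the claim. By Taylor's formula, $u_k(s)=1+s^2/2+O(|s|^3)$ for $|s|\le s_0/2$, uniformly in $k$.

Put $Z_n(t)=\int e^{tS_n\psi}$. Lemma~\ref{lem:mixing} gives
$$
\Big|\frac{Z_{n+n'}(t)}{Z_{n'}(t)}-Z_n(t)\Big|\le\theta(|t|V)\,Z_n(2t)^{1/2}.
$$
Let $n'$ run through the multiples of $n$. By Lemma~\ref{lem:ld}, the same bound holds for $|e^{n\Lambda(t)}-Z_n(t)|$. Therefore
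$$
n_k\Lambda(s/\sigma_k)=s^2/2+O(|s|^3)+o(1)\qquad(k\to\infty),
$$
uniformly for $|s|\le s_0/2$. Fix $a$ and a small $s_1>0$. For small $t\neq0$, choose $k$ with $s_1/2\le|t|\sigma_k\le s_1$. Then $\Lambda(t)>0$ and $\Lambda(at)/\Lambda(t)=a^2+O_a(s_1)+o(1)$ as $t\to0$. Finally let $s_1\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
The function $t\mapsto2\Lambda(t)/t$ is continuous and positive for small $t>0$. It is monotone by convexity, and by Lemma~\ref{lem:quadratic} it tends to $0$ with $t$. So every small $c$ can be written as $c=2\Lambda(t)/t$, with $t\to0$ as $c\to0$. Chebyshev's inequality gives
$$
L(c)\ge tc-\max\{\Lambda(t),\Lambda(-t)\}=(1+o(1))\Lambda(t).
$$

Fix $a>1$, and let $\eta$ be an ergodic equilibrium state for $\phi+at\psi$. One exists by Lemma~\ref{lem:ld}. For every $s$ we have $\Lambda(st)\ge\Lambda(at)+(s-a)t\int\psi\,d\eta$. Divide by $\Lambda(t)$ and take $s$ close to $a$ on either side. Lemma~\ref{lem:quadratic} then gives $t\int\psi\,d\eta=(2a+o(1))\Lambda(t)$.

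For small $c$ it follows that $\int\psi\,d\eta>c$, so $\eta(\uX_c)=1$. By \eqref{eq:ergodic},
$$
P_{\uX_c}\ge\Lambda(at)-at\int\psi\,d\eta=-(a^2+o(1))\Lambda(t).
$$
Theorem~\ref{thm:exact}(1) gives $L(c)\le-P_{\oX_c}\le-P_{\uX_c}$. Letting $a\to1$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:question}}

Assume $\bar\psi=0$ and $P_{\uX_c}<0$. Take a finite $r$ with $0<r\le-P_{\uX_c}$, and put $t=r/(b-c)$. An ergodic measure $\eta$ satisfies either $|\int\psi\,d\eta|<c$ or $\eta(\uX_c)=1$. Using \eqref{eq:ergodic} in the second case, we get
$$
h_\eta(f)+\int(\phi\pm t\psi)\,d\eta\le\max\{tc,\,tb-r\}=tc.
$$
By the variational principle, $\Ptop(f,\phi\pm t\psi)\le tc$.

Fix $\delta,\vep>0$, and let $E_n^\pm$ be an $(n,\vep)$-net of $\{\pm S_n\psi\ge(c'-\delta)n\}$. For large $n$,
$$
\sum_{E_n^\pm}g_n\le e^{-t(c'-\delta)n}\sum_{E_n^\pm}e^{S_n(\phi\pm t\psi)}\le e^{(-t(c'-c)+(t+1)\delta)n}.
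$$
For every $N$, the balls $B(x,n,\vep)$ with $x\in E_n^\pm$ and $n\ge N$ cover $\oX_{c'}$. Hence $P_{\oX_{c'}}\le-t(c'-c)$, which is the assertion. \qed

\section{Examples and applications}\label{sec:examples}

\subsection{A counterexample: proof of Theorem~\ref{thm:example}}

Fix $0<\delta<1/2$ and a large integer $a$. The integer $q$ will be large in terms of both. The alphabet consists of two disjoint sets $\Gamma_+$ and $\Gamma_-$ of $q$ letters each, and one further letter $*$. Give the letters of $\Gamma_\pm$ the value $\pm1$ and give $*$ the value $a$. Let $S(w)$ be the sum of the values of the letters of a word $w$, and let $\psi(x)=S(x_0)$.

Let $M$ be the one-sided subshift, with shift map $f$, obtained by forbidding the words
$$
w*^\ell\quad\text{with}\quad\ell\ge1,\quad1\le|w|\le2a\ell,\quad w\text{ not ending in }*,\quad S(w)>\delta|w|.
$$
Thus a long run of stars may be followed by a long block of letters from $\Gamma_+$, but may not closely follow one.

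Let $\cL_n$ be the set of words of length $n$ with no forbidden subword, and let $\cL=\bigcup_n\cL_n$. Appending a letter other than $*$ preserves $\cL$. So $\cL$ is the language of $M$, and $\#\cL_n\ge(2q)^k\#\cL_{n-k}$. Consequently:

\smallskip
\noindent$(\dagger)$ For a set $W$ of words of length $k\le n$, the proportion of words of $\cL_n$ that begin with an element of $W$ is at most $(2q)^{-k}\#W$. The same holds for words that end with one.

\subsubsection{Joining words}

Call $v\in\cL$ \emph{left-good} if, for every $\ell\ge1$, each occurrence of $*^\ell$ in $v$ is preceded by at least $2a\ell$ letters. In that case $uv\in\cL$ for all $u\in\cL$. Indeed, $v$ does not begin with $*$. So a forbidden word that starts in $u$ and ends in $v$ would have its block $*^\ell$ inside $v$, preceded there by fewer than $2a\ell$ letters. By $(\dagger)$, the proportion of words of $\cL_n$ that are not left-good is at most
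$$
\sum_{\ell\ge1}\sum_{j<2a\ell}(2q+1)^j(2q)^{-j-\ell}\le\sum_{\ell\ge1}2a\ell\Big(\frac{e^{a/q}}{2q}\Big)^\ell\le\frac14.
$$

For large $q$ we have $\cosh\delta+e^{\delta a}/(2q)\le e^{3\delta^2/4}$. By Chebyshev's inequality, for every real $T$ the number of words $w$ of length $k$ with $S(w)>\delta k+T$ is then at most
\begin{equation}\label{eq:chernoff}
e^{-\delta(\delta k+T)}\big(2q\cosh\delta+e^{\delta a}\big)^k\le(2q)^ke^{-\delta T-\delta^2k/4}.
\end{equation}
Choose $N\ge1$ with $\sum_{k\ge1}e^{-\delta N-\delta^2k/4}\le1/4$, and fix a word $b\in\Gamma_-^N$. Call $u\in\cL$ \emph{right-good} if each of its suffixes $u'$ has $S(u')\le\delta|u'|+N$. By $(\dagger)$ and \eqref{eq:chernoff}, at least $3/4$ of the words of $\cL_n$ are right-good.

If $u$ is right-good, then $ubv\in\cL$ for all $v\in\cL$. Indeed, a forbidden subword would have the form $w_1w_2*^\ell$, with $w_1$ a suffix of $ub$ and $w_2*^\ell$ a prefix of $v$. But $S(w_1)\le\delta|w_1|$ by the choice of $u$ and $b$, and $S(w_2)\le\delta|w_2|$ because $v\in\cL$.

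Finally, fix any $u\in\cL$. If $z\in\cL_n$ is left-good and right-good, and $S(z)\le\delta n-a|u|$, then $uz$ is in $\cL$ and is right-good. By $(\dagger)$ and \eqref{eq:chernoff}, the last condition excludes a proportion of $\cL_n$ that tends to $0$. Thus, for all large $n$,
\begin{equation}\label{eq:bridge}
\#\{z\in\cL_n:uzbv\in\cL\text{ for all }v\in\cL\}\ge\tfrac14\#\cL_n.
\end{equation}
In particular $M$ is topologically mixing.

\subsubsection{The measure of maximal entropy}

We have shown that
$$
\tfrac34\#\cL_n\#\cL_k\le\#\cL_{n+k}\le\#\cL_n\#\cL_k.
$$
Hence $e^{nP}\le\#\cL_n\le\frac43e^{nP}$, where the topological entropy $P$ satisfies $\log2q\le P\le\log(2q+1)$.

Let $\nu_n$ give equal mass to one point in each cylinder of length $n$, and let $\mu$ be an accumulation point of $\frac1n\sum_{j<n}f^j_*\nu_n$. Let $w\in\cL$ and $N\le j\le n-|w|$. The number of words of $\cL_n$ that show $w$ after their first $j$ letters is at most $\#\cL_j\#\cL_{n-j-|w|}$. Considering the words $ubwv$ with $u$ right-good and $v$ left-good, we see that it is at least $\frac9{16}\#\cL_{j-N}\#\cL_{n-j-|w|}$. So $\mu[w]$ is comparable to $e^{-P|w|}$, uniformly in $w$. That is, $\mu$ is an invariant Gibbs measure for $\phi=0$.

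By \eqref{eq:bridge} there is $\kappa>0$ such that $\liminf_n\mu([u]\cap f^{-n}[v])\ge\kappa\mu[u]\mu[v]$ for all $u,v\in\cL$. Approximating an invariant set and its complement by finite unions of cylinders shows that $\mu$ is ergodic. An ergodic Gibbs measure on a subshift is the unique measure of maximal entropy, by the classical argument of Adler, Weiss and Bowen (see \cite{Bo74,CT}).

The distribution of $x_0$ under $\mu$ has entropy at least $\log2q$. Its relative entropy with respect to the uniform distribution is therefore at most $1/(2q)$. By Pinsker's inequality, $|\bar\psi|\le a/(2q+1)+a/\sqrt q<\delta$ for large $q$. We take $c=1+\delta$.

\subsubsection{The deviation sets}

Given $x\in M$, put $s_n=S_n\psi(x)$. Call $n\ge1$ a \emph{record} if $s_n-n>s_j-j$ for all $0\le j<n$. At a record $x_{n-1}=*$, so we can write $x_0\dots x_{n-1}=w*^\ell$ with $\ell\ge1$ maximal.

If $|w|\ge2a\ell$, then the last $(2a+1)\ell$ letters have total value at most $2a\ell\delta+a\ell<2a\ell$. This is impossible at a record. Hence $|w|<2a\ell$, and so
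\begin{equation}\label{eq:record}
S(w)\le\delta|w|,\qquad n<s_n\le\delta n+a\ell.
\end{equation}

Since $s_n/n\ge-1>\bar\psi-c$, every $x\in\oX_c$ has $\limsup s_n/n>1$, and therefore has infinitely many records. By \eqref{eq:record}, for infinitely many $n$ the point $x$ lies in one of the cylinders of length $n$ that end with at least $(1-\delta)n/a$ stars. There are at most $(2q+1)^{(1-(1-\delta)/a)n}$ of these. Thus
\begin{equation}\label{eq:upperex}
P_{\oX_c}\le\Big(1-\frac{1-\delta}a\Big)\log(2q+1),\qquad P-P_{\oX_c}\ge\frac{1-\delta}a\log q-1.
\end{equation}

If $x\in\uX_c$, then $s_j>j$ for all large $j$. By \eqref{eq:record}, $|w|$ stays bounded along the records, so $x$ ends in $*^\infty$. Thus $\uX_c$ is countable. It contains $*^\infty$, because $a$ is large.

Now let $c'>c$ and suppose that $p=(c'+\delta-1)/(a-1)<1$. The words $*^{\lceil pn\rceil}z$ with $z\in\Gamma_+^{n-\lceil pn\rceil}$ belong to $\cL_n$ and have average value at least $c'+\delta$. The Gibbs property gives
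\begin{equation}\label{eq:lowerex}
0<L(c')\le P-(1-p)\log q\le p\log q+\log3.
\end{equation}
Combining \eqref{eq:upperex} and \eqref{eq:lowerex}, we find
$$
\liminf_{q\to\infty}\frac{P-P_{\oX_c}}{L(\lambda c)}\ge\frac{(1-\delta)(a-1)}{a\,(\lambda(1+\delta)+\delta-1)}.
$$
The right side tends to $1/(\lambda-1)$ as $\delta\to0$ and $a\to\infty$. This proves (1). By Corollary~\ref{cor:level1} and \eqref{eq:lowerex},
$$
P_{\oX_c}\ge P-L(2c)\ge\Big(1-\frac{2c+\delta-1}{a-1}\Big)\log q.
$$
This is at least $(1-\tau)P$ when $a$ and $q$ are large, which proves (2). \qed

\begin{remark}
The bound \eqref{eq:upperex} holds for every $c>1+|\bar\psi|$. At $c=1+|\bar\psi|$ the set $\oX_c$ contains $\Gamma_+^{\N}$ or $\Gamma_-^{\N}$, and so has entropy at least $\log q$. Hence $c\mapsto P_{\oX_c}$ is discontinuous when $q$ is large. It is strictly decreasing by Corollary~\ref{cor:level1}, but the differentiability and concavity proved in \cite[Theorem~B]{BV} for repellers do not follow from the Gibbs property.
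\end{remark}

\subsection{Balanced shifts without specification}

A subshift is \emph{bi-balanced} if every word can be followed by a fixed positive proportion of the words of each length, and can also be preceded by such a proportion. It has \emph{variable specification} if any two words can be joined by a word of bounded length. Hong and Kim \cite[Theorem~1.1]{HK} proved that an irreducible shift has variable specification if and only if it is bi-balanced and synchronized. They asked whether every bi-balanced shift that is \emph{entropy minimal}, meaning that its proper subshifts have smaller entropy, must be synchronized.

The answer is no. The two-sided shift with the language $\cL$ above is mixing and bi-balanced. It is entropy minimal, because its unique measure of maximal entropy has full support. Now let $u\in\Gamma_+^n$, and let $w$ have length at most $n_0$. If $n$ is large in terms of $n_0$, then $uw*^n$ contains a forbidden word. So the shift does not have variable specification, and therefore it is not synchronized.

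\subsection{Non-invariant Gibbs measures}\label{ss:noninv}

Let $M$ consist of $*^\infty$ and the sequences $*^nx$ with $n\ge0$ and $x\in\{0,1\}^\N$. Let $f$ be the shift and $\phi=0$. The measure $\nu$ given by $\nu[*^nw]=2^{-n-1-|w|}$, for non-empty binary words $w$, is Gibbs. The unique measure of maximal entropy $\mu$ is Bernoulli, and $\mu\ll\nu$. So the hypotheses of \cite[Theorem~A]{BV} hold.

For $\psi=\mathbf 1_{[*]}$ and $0<c\le1$ we have $L(c)=c\log2$ and $\oX_c=\{*^\infty\}$. Thus $P-P_{\oX_c}=\log2>L(2c)$ when $c<1/2$. Moreover, $\eta=(\mu+\delta_{*^\infty})/2$ has $R(\eta)\le\log2$, although $\oY(\{\eta\})=\emptyset$. Hence Theorem~\ref{thm:exact}(2) and Corollary~\ref{cor:level1}(1) both fail without the assumption that $\mu$ itself is weak Gibbs.

\subsection{Entropy density and partially hyperbolic systems}

Assume that the unique equilibrium state is weak Gibbs. For invariant $\eta$ put $Q(\eta)=P-h_\eta(f)-\int\phi\,d\eta$. Since entropy is upper semicontinuous, the upper large deviations bound of \cite{PS18} gives $Q\le L\le R$. For ergodic $\eta$, Theorem~\ref{thm:exact} and \eqref{eq:ergodic} give $R(\eta)\le Q(\eta)$. By the lower semicontinuity of $R$, we get $R=L=Q$ whenever ergodic measures are entropy dense. In that case Theorem~\ref{thm:exact} reduces to the familiar variational formula, and in particular it recovers the value of $P_{\oX_c}$ found in \cite{BV} for repellers.

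Our results do not require entropy density to be checked. For example, Climenhaga, Pesin and Zelerowicz \cite{CPZ} consider transitive partially hyperbolic sets with a Lyapunov stable center-stable bundle and local product structure. They prove that potentials with the leafwise Bowen properties have a unique equilibrium state, and that it is Gibbs. Theorems~\ref{thm:exact}, \ref{thm:compare} and~\ref{thm:small} and Corollary~\ref{cor:level1} therefore apply to all of these systems. They include transitive time-one maps of Anosov flows and of frame flows.

\begin{thebibliography}{99}

\bibitem{BV}
T.~Bomfim and P.~Varandas.
\newblock Multifractal analysis for weak Gibbs measures: from large deviations to irregular sets.
\newblock {\em Ergodic Theory Dynam. Systems} 37 (2017), 79--102. arXiv:1405.2541.

\bibitem{Bo73}
R.~Bowen.
\newblock Topological entropy for noncompact sets.
\newblock {\em Trans. Amer. Math. Soc.} 184 (1973), 125--136.

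\bibitem{Bo74}
R.~Bowen.
\newblock Some systems with unique equilibrium states.
\newblock {\em Math. Systems Theory} 8 (1974), 193--202.

\bibitem{Br}
R.~C. Bradley.
\newblock Basic properties of strong mixing conditions. A survey and some open questions.
\newblock {\em Probab. Surv.} 2 (2005), 107--144.

\bibitem{Cli13}
V.~Climenhaga.
\newblock Topological pressure of simultaneous level sets.
\newblock {\em Nonlinearity} 26 (2013), 241--268.

\bibitem{CPZ}
V.~Climenhaga, Ya.~Pesin and A.~Zelerowicz.
\newblock Equilibrium measures for some partially hyperbolic systems.
\newblock {\em J. Mod. Dyn.} 16 (2020), 155--205.

\bibitem{CT}
V.~Climenhaga and D.~J. Thompson.
\newblock Beyond Bowen's specification property.
\newblock arXiv:2009.09256.

\bibitem{Fa}
K.~J. Falconer.
\newblock Sets with large intersection properties.
\newblock {\em J. London Math. Soc.} 49 (1994), 267--280.

\bibitem{FP}
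D.~F\"arm and T.~Persson.
\newblock Large intersection classes on fractals.
\newblock {\em Nonlinearity} 24 (2011), 1291--1309.

\bibitem{FH}
D.-J. Feng and W.~Huang.
\newblock Variational principles for topological entropies of subsets.
\newblock {\em J. Funct. Anal.} 263 (2012), 2228--2254.

\bibitem{HK}
S.~Hong and M.~Kim.
\newblock Bi-balanced shifts and variable specification.
\newblock arXiv:2609.33476.

\bibitem{Ib}
I.~A. Ibragimov.
\newblock Some limit theorems for stationary processes.
\newblock {\em Theory Probab. Appl.} 7 (1962), 349--382.

\bibitem{Mi}
M.~Misiurewicz.
\newblock Topological conditional entropy.
\newblock {\em Studia Math.} 55 (1976), 175--200.

\bibitem{NZ}
Y.~Nakano and A.~Zelerowicz.
\newblock Highly irregular orbits for subshifts of finite type: large intersections and emergence.
\newblock arXiv:2009.00182.

\bibitem{PR}
T.~Persson and H.~W.~J. Reeve.
\newblock A Frostman type lemma for sets with large intersections, and an application to Diophantine approximation.
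\newblock arXiv:1302.0954.

\bibitem{Pe}
Ya.~Pesin.
\newblock {\em Dimension theory in dynamical systems}.
\newblock University of Chicago Press, 1997.

\bibitem{PS07}
C.-E. Pfister and W.~G. Sullivan.
\newblock On the topological entropy of saturated sets.
\newblock {\em Ergodic Theory Dynam. Systems} 27 (2007), 929--956.

\bibitem{PS18}
C.-E. Pfister and W.~G. Sullivan.
\newblock Weak Gibbs measures and large deviations.
\newblock {\em Nonlinearity} 31 (2018), 49--53.

\bibitem{STVW}
Y.~Shi, X.~Tian, P.~Varandas and X.~Wang.
\newblock On multifractal analysis and large deviations of singular-hyperbolic attractors.
\newblock arXiv:2111.05477.

\bibitem{Th09}
D.~J. Thompson.
\newblock A variational principle for topological pressure for certain non-compact sets.
\newblock {\em J. London Math. Soc.} 80 (2009), 585--602.

\bibitem{Th10}
D.~J. Thompson.
\newblock The irregular set for maps with the specification property has full topological pressure.
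\newblock {\em Dyn. Syst.} 25 (2010), 25--51.

\bibitem{ZC}
X.~Zhou and E.~Chen.
\newblock Multifractal analysis for the historic set in topological dynamical systems.
\newblock {\em Nonlinearity} 26 (2013), 1975--1997.

\end{thebibliography}

\end{document}
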